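\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
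\newcommand{\vn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Regularisation by multiplicative fractional noise\\ without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dareiotis, Gerencs\'er, L\^e, and Ling proved that rough differential equations with nondegenerate multiplicative fractional noise, $H\in(1/3,1/2)$, are strongly well-posed for drifts of regularity $\alpha>1-1/(2H)$. We give a short proof of their theorem. It needs no Malliavin calculus, stochastic sewing, flow estimates, additional rough path lift, or weak solutions. Both existence and uniqueness follow from variation of constants and one elementary averaging estimate. Three bounded derivatives of the diffusion coefficient suffice.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix $H\in(1/3,1/2)$ and a fractional Brownian motion $B$ with this Hurst parameter. We consider the rough differential equation
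\begin{equation}\label{eq:main}
X_t=\int_0^t b(X_r)\,dr+\int_0^t\sigma(X_r)\,dB_r,\qquad t\in[0,1],
\end{equation}
in which $b$ is only a distribution. For constant nondegenerate $\sigma$, Catellier and Gubinelli \cite{CG} showed that the noise makes the equation well-posed when $b\in\cC^\alpha$ and $\alpha>1-1/(2H)$. See \cite{Le,GG} for later developments based on stochastic sewing.

For non-constant $\sigma$, strong well-posedness with H\"older continuous drift was obtained in \cite{DG,CD}, and \cite{DG} also constructs weak solutions for distributional drift. The whole range $\alpha>1-1/(2H)$ was reached by Dareiotis, Gerencs\'er, L\^e, and Ling \cite{DGLL}. Their proof, the only one we know of, develops a partial Malliavin calculus for the flow of the driftless equation. The resulting bounds are used in stochastic sewing to construct a new rough path of mixed regularity, and the difference of two solutions is then shown to solve a linear equation driven by that rough path. Existence is deduced from the weak solutions of \cite{DG}. Malliavin calculus along a flow is also the basis of the recent work \cite{DHL} on additive noise, while \cite{SLWW} handles multiplicative noise without it when $H>1/2$.

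The present paper proves the theorem of \cite{DGLL}, stated as Theorem~\ref{thm:main} below, by a more elementary route. No result from the articles above is used. The inputs are the textbook facts listed in Sections~\ref{sec:setup} and~\ref{sec:prelim}.

\begin{remark}
In \cite{DGLL} the coefficient $\sigma$ is smooth, and the authors note that their method needs at least five derivatives. Here $\sigma\in\cC^3$ is enough.
\end{remark}

\subsection{The overview of the strategy}
In this informal discussion we neglect arbitrarily small losses in exponents. We also treat $b$ as a smooth function, of which only the $\cC^\alpha$ norm may be used. For two solutions $X,Y$, put $Z=X-Y$ and $U^\theta=\theta X+(1-\theta)Y$. Then
\[
dZ=\Big(\int_0^1\nabla b(U^\theta)\,d\theta\Big)Z\,dt+\Sigma Z\,dB,
\qquad \Sigma=\int_0^1\nabla\sigma(U^\theta)\,d\theta.
\]
The time integral of $\nabla b(U^\theta)$ should have H\"older exponent $1+(\alpha-1)H$, which may be barely above $1/2$. Since $Z$ has exponent $H<1/2$, the first term is out of reach of Young integration. This is the reason for the new rough path in \cite{DGLL}.

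\emph{Variation of constants.} We remove the rough term instead. If $dJ=\Sigma J\,dB$ and $J_0=\Id$, then $V=J^{-1}Z$ satisfies
\[
dV=dL\,V,\qquad L_t=\int_0^1\!\int_0^tJ_r^{-1}\nabla b(U_r^\theta)J_r\,dr\,d\theta.
\]
This is a linear Young equation as soon as $L$ has H\"older exponent above $1/2$. So we have to bound integrals $\int w_rf(U_r)\,dr$, with $w$ and $U$ controlled by $B$, in terms of $\|f\|_{\cC^\gamma}$ for $\gamma>-1/(2H)$.

\emph{One time step for each frequency.} Let $g$ be a Littlewood--Paley block of $f$ of frequency $\ell$, normalised to size $1$. We need $\int w_rg(U_r)\,dr$ to be of size $\ell^{-1/(2H)}$. Take a time step $\eps$ slightly larger than $\ell^{-1/H}$, so that the target is $\eps^{1/2}$. Replacing $U_{r+\eps}$ by the conditionally Gaussian variable $G=U_r+U'_rB_{r,r+\eps}$ costs $\ell\eps^{2H}\approx\eps^H$, which is too much. We therefore keep one more term of Taylor's formula:
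\[
w_{r+\eps}\,g(U_{r+\eps})\approx(w_r+w_r'B_{r,r+\eps})\,g(G)+w_r\nabla g(G)\,U''_r\BB_{r,r+\eps}.
\]
The error is now at most $\eps^{1/2}$. The iterated integral $\BB$ is not Gaussian, but it stands outside $g$ and is quadratic in the noise. An integration by parts in $\R^{d_0}$ then shows that the conditional mean of the right-hand side given $\cF_r$ is negligible. What is left is a sum of $1/\eps$ martingale differences of size $\eps$, and this has size $\eps^{1/2}$, as required.

\emph{Origins of the ideas.} The linearisation, and the need to keep $X$ and $Y$ close so that $U^\theta$ stays nondegenerate, are taken from \cite{DG,DGLL}. Variation of constants is the linear form of the flow transformation of \cite{RS}, which was applied to \eqref{eq:main} in \cite{CD}. Martingale decompositions of averages, frequency by frequency, appear in \cite{CG,CD}. Freezing the coefficients over a time step adapted to the frequency is the method of \cite{FP,DR} for proving existence of densities; see \cite{Ro} for refinements and \cite{OT} for fractional noise. What we add is the weighted second order estimate of Theorem~\ref{thm:avg}, and the observation that after variation of constants it is all one needs.

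\subsection{Setup and notation}\label{sec:setup}
\emph{Function and distribution spaces.} For $k\in\N$, the space $\cC^k$ consists of the functions on $\R^d$ whose derivatives of order $0,\dots,k$ are bounded and continuous, and $\cC^\infty=\bigcap_k\cC^k$. For $\gamma<0$, the space $\cC^\gamma$ consists of the tempered distributions with
\[
\|f\|_{\cC^\gamma}=\sup_{t\in(0,1]}t^{-\gamma/2}\|e^{t\Delta/2}f\|_\infty<\infty,
\]
and $\cC^{\gamma+}$ is the closure of $\cC^\infty$ in $\cC^\gamma$. The gradient maps $\cC^\gamma$ boundedly into $\cC^{\gamma-1}$.

\emph{Paths.} We write $y_{s,t}=y_t-y_s$. For a path or a two-parameter function, $[y]_{\beta,T}$ is the supremum of $|y_{s,t}|/|t-s|^\beta$ over $0\le s<t\le T$, with $[y]_{\beta,0}=0$. We set $\|y\|_{\infty,T}=\sup_{t\le T}|y_t|$, and omit $T$ when $T=1$. Fix any $\eta\in(1/3,H)$, which is the exponent called $H_-$ in \cite{DGLL}, and put $\nu=H+1/2$. Then
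\[
1/2<2\eta<\nu<1<3\eta<\eta+\nu.
\]

\emph{Probabilistic setup.} Let $W$ be a $d_0$-dimensional Wiener process with respect to a complete filtration $(\cF_t)_{t\in[0,1]}$. We write $\E_s=\E[\,\cdot\,|\cF_s]$ and $\|\cdot\|_{L_p}=\|\cdot\|_{L_p(\Omega)}$. The fractional Brownian motion is $B_t=\int_0^tK(t,r)\,dW_r$, where, for a normalising constant $c_H>0$,
\[
K(t,r)=c_H\Big[\Big(\frac tr\Big)^{H-\frac12}(t-r)^{H-\frac12}+\big(\tfrac12-H\big)r^{\frac12-H}\int_r^tu^{H-\frac32}(u-r)^{H-\frac12}\,du\Big].
\]
For $t/2\le r<t$ we have $K(t,r)\ge\frac12c_H(t-r)^{H-1/2}$. Hence, for some $c>0$,
\begin{equation}\label{eq:lnd}
\int_s^tK(t,r)^2\,dr\ge c|t-s|^{2H},\qquad 0\le s<t\le1.
\end{equation}
Let $(B,\BB)$ be the Gaussian rough path lift of $B$, see \cite[Chapter~10]{FH} or \cite[Chapter~15]{FV}. It is geometric, and $\BB_{s,t}$ is the $L_2$ limit of the iterated integrals of piecewise linear interpolations of $B|_{[s,t]}$. For all $p<\infty$ one has $\|B_{s,t}\|_{L_p}\le C_p|t-s|^H$ and $\|\BB_{s,t}\|_{L_p}\le C_p|t-s|^{2H}$, and
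\[
M_T:=1+[B]_{\eta,T}+[\BB]_{2\eta,T}^{1/2}\in L_p.
\]

\emph{Controlled paths.} A path $y$ is controlled on $[0,T]$, with Gubinelli derivative $y'$, if
\[
\|(y,y')\|_{\cD_T}:=\|y\|_{\infty,T}+\|y'\|_{\infty,T}+[y']_{\eta,T}+[R^y]_{2\eta,T}<\infty,
\qquad R^y_{s,t}:=y_{s,t}-y'_sB_{s,t}.
\]
The rough integral $\int y\,dB$ is the limit of the Riemann sums of $y_sB_{s,t}+y'_s\BB_{s,t}$.

\emph{Constants.} We write $\lesssim$ for inequality up to a deterministic constant. Constants may always depend on $d,d_0,\sigma$ and the fixed exponents. Further dependence is indicated in each statement.

\subsection{Formulation}
The hypotheses on the coefficients are as follows.

\begin{assumption}\label{asn:b}
The drift $b$ belongs to $\cC^{\alpha+}(\R^d;\R^d)$, where $1-1/(2H)<\alpha<0$.
\end{assumption}

\begin{assumption}\label{asn:sigma}
The coefficient $\sigma$ belongs to $\cC^3(\R^d;\R^{d\times d_0})$, and $\sigma\sigma^*\succeq\lambda\Id$ on $\R^d$ for some $\lambda>0$.
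\end{assumption}

For processes $A$ and $X$ and a function $f\in\cC^\infty$ we use the abbreviations
\[
\vn{A}_p=\sup_{0\le s<t\le1}\frac{\|A_{s,t}\|_{L_p}}{|t-s|^{1+\alpha H}},
\qquad (I^Xf)_t=\int_0^tf(X_r)\,dr.
\]
The notion of solution is that of \cite{DGLL}.

\begin{definition}\label{def:sol}
An adapted process $X$ is a solution of \eqref{eq:main} if there is an adapted process $D^X$ such that:
\begin{enumerate}[(i)]
\item $\|I^Xb^n-D^X\|_\infty\to0$ in probability for every sequence $b^n\in\cC^\infty$ converging to $b$ in $\cC^\alpha$;
\item $\|(X,\sigma(X))\|_{\cD_1}$ has finite moments of all orders;
\item $\vn{D^X}_p<\infty$ for all $p\in[1,\infty)$;
\item almost surely, $X_t=D^X_t+\int_0^t\sigma(X_r)\,dB_r$ for all $t\in[0,1]$.
\end{enumerate}
A solution is strong if it is adapted to the completed filtration of $B$.
\end{definition}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{asn:b} and~\ref{asn:sigma}, equation \eqref{eq:main} has a strong solution $X$, and every solution $Y$ satisfies $\P(X=Y)=1$.
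\end{theorem}

\begin{remark}
The restriction $\alpha<0$ is implicit in \cite{DGLL} and loses nothing. A drift in $\cC^{\alpha'+}$ with $\alpha'\ge0$ is a uniform limit of functions in $\cC^\infty$, so it satisfies Assumption~\ref{asn:b} for every $\alpha$ in the stated range. For such a drift, (i) just says that $D^X=\int_0^\cdot b(X_r)\,dr$, and (iii) is automatic.
\end{remark}

Both assumptions are in force from now on. Since $1+(\alpha-1)H>1/2$, we can fix $\beta$ and $p_0\ge4$ with
\begin{equation}\label{eq:beta}
1/2<\beta<1+(\alpha-1)H-1/p_0.
\end{equation}
It follows that $\beta<\nu<1+\alpha H-1/p_0$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Young and rough calculus}
We use the following facts from \cite[Chapters~4, 7 and~8]{FH}.
\begin{enumerate}[(R1)]
\item With all seminorms taken over $[s,t]$, and for $\beta_1+\beta_2>1$, Young and rough integrals satisfy
\begin{align*}
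\Big|\int_s^ty\,dz-y_sz_{s,t}\Big|&\lesssim[y]_{\beta_1}[z]_{\beta_2}|t-s|^{\beta_1+\beta_2},\\
\Big|\int_s^ty\,dB-y_sB_{s,t}-y'_s\BB_{s,t}\Big|&\lesssim\big([R^y]_{2\eta}[B]_\eta+[y']_\eta[\BB]_{2\eta}\big)|t-s|^{3\eta}.
\end{align*}
\item Products and $\cC^2$ functions of controlled paths are controlled, with Gubinelli derivatives given by the Leibniz and chain rules. Their $\cD_T$ norms are bounded in terms of $M_T$ and the norms of the inputs.
\item Let $y=a+\sum_k\int_0^\cdot u^k\,dB^k$ and $z=c+\sum_k\int_0^\cdot v^k\,dB^k$, where $u^k,v^k$ are controlled, $a,c$ are $2\eta$-H\"older, and $y'=u$, $z'=v$. As $(B,\BB)$ is geometric, It\^o's formula for controlled paths gives
\[
d(yz)=da\,z+y\,dc+\sum_k(u^kz+yv^k)\,dB^k,
\]
with the first two terms understood in the Young sense.
\item If $b\in\cC^\infty$, then \eqref{eq:main} has a unique pathwise solution with $(X,\sigma(X))$ controlled. Its restriction to $[0,t]$ is a continuous function of the restriction of $(B,\BB)$ to $[0,t]$.
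\end{enumerate}
Two standard lemmas on linear equations are recalled, with proofs, in Appendix~\ref{sec:app}.

\subsection{Littlewood--Paley blocks}
We say that $g\in\cC^\infty$ \emph{has frequency} $\ell$ if its Fourier transform is supported in $\{\ell/2\le|\zeta|\le2\ell\}$. In that case, for every $k\in\N$,
\begin{equation}\label{eq:bernstein}
\|\nabla^kg\|_\infty\le C_k\ell^k\|g\|_\infty,\qquad
g=\Delta^k\tilde g\ \text{ for some }\tilde g\in\cC^\infty\text{ with }\|\tilde g\|_\infty\le C_k\ell^{-2k}\|g\|_\infty.
\end{equation}
Every $f\in\cC^\infty$ is the uniformly convergent sum of its Littlewood--Paley blocks $f_0,f_1,\dots$. For $j\ge1$ the block $f_j$ has frequency $2^j$, and for $j\ge0$ and $\gamma<0$,
\begin{equation}\label{eq:blocks}
\|f_j\|_\infty\lesssim\|e^{4^{-j}\Delta/2}f\|_\infty\le2^{j|\gamma|}\|f\|_{\cC^\gamma}.
\end{equation}
These bounds hold because the dilates of a smooth compactly supported Fourier multiplier are uniformly bounded on $L_\infty$, see \cite[Chapter~2]{BCD}.

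\subsection{Two probabilistic inequalities}
Let $(\cG_i)$ be a discrete filtration, let $F_i$ be $\cG_{i+1}$-measurable, and let $q\in[2,\infty)$. Burkholder's inequality for the martingale differences $F_i-\E[F_i|\cG_i]$ gives
\begin{equation}\label{eq:burkholder}
\Big\|\sum_{i=0}^{n-1}F_i\Big\|_{L_q}\le C_q\,n^{1/2}\max_i\|F_i\|_{L_q}+n\max_i\big\|\E[F_i|\cG_i]\big\|_{L_q}.
\end{equation}
For a continuous process $A$ and $0<\beta_1<\beta_2-1/p$, Kolmogorov's criterion bounds $\|[A]_{\beta_1}\|_{L_p}$ by a constant times $\sup_{s<t}\|A_{s,t}\|_{L_p}/|t-s|^{\beta_2}$. In particular,
\begin{equation}\label{eq:kolmogorov}
\|[A]_\nu\|_{L_p}\le C_p\vn{A}_p,\qquad p\ge p_0.
\end{equation}

\section{Averaging along controlled processes}
This section contains the only probabilistic estimate of the paper. It involves no equation, only local expansions in terms of $(B,\BB)$.

\begin{theorem}\label{thm:avg}
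Let $\tau$ be a $[0,1]$-valued random variable with $\{\tau\ge t\}\in\cF_t$ for all $t$. Let $U,U',U'',w,w'$ be continuous adapted processes, where $U$ is $\R^d$-valued and $w$ is real-valued. Suppose that there are a constant $m\ge1$ and a random variable $\Lambda\ge1$ such that almost surely, for all $0\le s\le t\le\tau$,
\begin{gather}
U'_s(U'_s)^*\succeq m^{-1}\Id,\qquad |U''_s|+|w_s|+|w'_s|\le m,\label{eq:hyp1}\\
|U_{s,t}-U'_sB_{s,t}-U''_s\BB_{s,t}|\le\Lambda|t-s|^{H+1/2},\qquad
|w_{s,t}-w'_sB_{s,t}|\le\Lambda|t-s|^{1/2}.\label{eq:hyp2}
\end{gather}
Let $\gamma\in(-1/(2H),0)$, $\kappa\in(2H|\gamma|,1]$, and $p\in[2/\kappa,\infty)$. Then there is a constant $C=C(m,\gamma,\kappa,p)$ such that for all $f\in\cC^\infty(\R^d;\R)$ and $0\le s<t\le1$,
\[
\Big\|\int_{s\wedge\tau}^{t\wedge\tau}w_rf(U_r)\,dr\Big\|_{L_p}\le C\|\Lambda^\kappa\|_{L_p}\|f\|_{\cC^\gamma}|t-s|^{1+\gamma H}.
\]
\end{theorem}

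We apply the theorem twice: with $(\gamma,\kappa)=(\alpha,1/2)$ for the a priori bound, and with $(\gamma,\kappa)=(\alpha-1,1)$ for stability. Its proof rests on the following Gaussian computation.

\begin{lemma}\label{lem:gauss}
Let $0\le s<t\le1$, let $g$ have frequency $\ell$, and let $P$ be one of the random variables $1$, $B^i_{s,t}$, $\BB^{ij}_{s,t}$. Let $x\in\R^d$ and $a\in\R^{d\times d_0}$ be $\cF_s$-measurable. Then for all $k\in\N$ and $m\ge1$, almost surely on the event $\{aa^*\succeq m^{-1}\Id\}$,
\[
\big|\E_s[P\,g(x+aB_{s,t})]\big|\le C(k,m)\big(\ell|t-s|^H\big)^{-2k}\|g\|_\infty(\E_sP^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $B_{s,t}=\E_sB_{s,t}+v\xi$, where $v^2=\int_s^tK(t,r)^2\,dr$ and $\xi$ is a standard Gaussian vector in $\R^{d_0}$ independent of $\cF_s$. Let $\varphi$ be the density of $\xi$, and let $(e_n)$ be an orthonormal basis in $L_2(\varphi)$ of the finite-dimensional space of polynomials of degree at most $2$. With $\cG=\cF_s\vee\sigma(\xi)$, we claim that
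\begin{equation}\label{eq:poly}
\E[P|\cG]=\sum_nc_ne_n(\xi),\qquad c_n=\E_s[Pe_n(\xi)].
\end{equation}
Indeed, by Gaussian regression on $\xi$, any finite vector of values of $B$ is the sum of an $\cF_s$-measurable vector, a linear function of $\xi$, and a vector independent of $\cG$. So if $P$ is any polynomial of degree at most $2$ in such values, then $\E[P|\cG]$ is a polynomial of degree at most $2$ in $\xi$ with $\cF_s$-measurable coefficients. Orthonormality identifies the coefficients, which gives \eqref{eq:poly} for such $P$. Both sides of \eqref{eq:poly} are continuous in $P\in L_2$, so it also holds for $P=\BB^{ij}_{s,t}$.

Put $\bar x=x+a\E_sB_{s,t}$. By \eqref{eq:poly} and the Cauchy--Schwarz inequality,
\[
\E_s[P\,g(x+aB_{s,t})]=\sum_nc_n\int_{\R^{d_0}}g(\bar x+vaz)\,e_n(z)\varphi(z)\,dz,
\qquad|c_n|\le(\E_sP^2)^{1/2}.
\]
On the given event, $a^+=a^*(aa^*)^{-1}$ is a right inverse of $a$ with operator norm at most $m^{1/2}$. For any smooth function $u$ we then have
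\[
(\partial_ju)(\bar x+vaz)=v^{-1}\sum_ia^+_{ij}\,\partial_{z_i}\big[u(\bar x+vaz)\big].
\]
Write $g=\Delta^k\tilde g$ as in \eqref{eq:bernstein}, and move the $2k$ derivatives onto the Schwartz function $e_n\varphi$. Each integral is thereby bounded by $C(k,m)(\ell v)^{-2k}\|g\|_\infty$, and \eqref{eq:lnd} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Put $h=t-s$, $q=\kappa p\ge2$, and $A(g)=\int_s^t\bone_{r\le\tau}w_rg(U_r)\,dr$. Choose $\vartheta\in(|\gamma|/\kappa,1/(2H))$. The main task is to show that if $g$ has frequency $\ell$ and $\|g\|_\infty\le1$, then
\begin{equation}\label{eq:oneblock}
\|A(g)\|_{L_q}\lesssim\|\Lambda\|_{L_q}\,hN^{-\vartheta}\qquad\text{whenever }N:=\ell h^H>1.
\end{equation}
Take $\delta\in(0,1)$ with $(1-\delta)/(2H)-2\delta\ge\vartheta$ and an integer $k\ge\vartheta/\delta$, and set
\[
n=\lfloor N^{(1-\delta)/H}\rfloor,\qquad\eps=h/n,\qquad\mu=\ell\eps^H=Nn^{-H}.
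\]
Then $1\le N^\delta\le\mu\le2N^\delta$, and hence $\mu^2n^{-1/2}+\mu^{-k}\lesssim N^{-\vartheta}$. Thus \eqref{eq:oneblock} will follow from
\begin{equation}\label{eq:target}
\|A(g)\|_{L_q}\lesssim\|\Lambda\|_{L_q}\,h\big(\mu^2n^{-1/2}+\mu^{-k}\big).
\end{equation}

\emph{Step 1: Taylor expansion.} For $r\in[s,t-\eps]$ let $G_r=U_r+U'_rB_{r,r+\eps}$, $Q_r=U''_r\BB_{r,r+\eps}$, and
\[
F_r=\bone_{r\le\tau}\Big((w_r+w'_rB_{r,r+\eps})\,g(G_r)+w_r\nabla g(G_r)Q_r\Big).
\]
This variable is $\cF_{r+\eps}$-measurable. We use \eqref{eq:hyp1} and \eqref{eq:bernstein}, and apply Lemma~\ref{lem:gauss} to $g$ and its first derivatives on the event $\{r\le\tau\}\in\cF_r$. This gives
\begin{equation}\label{eq:F}
\|F_r\|_{L_q}\lesssim1+\ell\eps^{2H}\lesssim\mu,\qquad
\|\E_rF_r\|_{L_q}\lesssim\mu^{-2k}(1+\ell\eps^{2H})\lesssim\mu^{-k}.
\end{equation}
Let $E_r=\bone_{r+\eps\le\tau}\big(w_{r+\eps}g(U_{r+\eps})-F_r\big)$. On $\{r+\eps\le\tau\}$ we have the identity
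\begin{align*}
E_r={}&w_{r+\eps}\big(g(U_{r+\eps})-g(G_r+Q_r)\big)+(w_{r,r+\eps}-w'_rB_{r,r+\eps})\,g(G_r+Q_r)\\
&+w'_rB_{r,r+\eps}\big(g(G_r+Q_r)-g(G_r)\big)+w_r\big(g(G_r+Q_r)-g(G_r)-\nabla g(G_r)Q_r\big).
\end{align*}
By \eqref{eq:hyp1}, \eqref{eq:hyp2} and \eqref{eq:bernstein}, and because $2H>1/2$,
\begin{equation}\label{eq:E}
\|E_r\|_{L_q}\lesssim\|\Lambda\|_{L_q}\big(\ell\eps^{H+1/2}+\eps^{1/2}\big)+\ell\eps^{3H}+\ell^2\eps^{4H}
\lesssim\|\Lambda\|_{L_q}\,\mu^2\eps^{1/2}.
\end{equation}

\emph{Step 2: integration in time.} Shifting the integration variable by $\eps$, we get
\[
A(g)=\int_s^{s+\eps}\bone_{r\le\tau}w_rg(U_r)\,dr+\int_s^{t-\eps}E_r\,dr
-\int_s^{t-\eps}\bone_{\tau-\eps<r\le\tau}F_r\,dr+\int_s^{t-\eps}F_r\,dr.
\]
The first term is at most $m\eps=mh/n$ in absolute value. By \eqref{eq:E} and $\eps\le1/n$, the second has $L_q$ norm $\lesssim\|\Lambda\|_{L_q}h\mu^2n^{-1/2}$. The third is at most $\eps^{1/2}(\int_s^{t-\eps}F_r^2\,dr)^{1/2}$ in absolute value, so by \eqref{eq:F} its $L_q$ norm is $\lesssim(\eps h)^{1/2}\mu=h\mu n^{-1/2}$. For the fourth we use \eqref{eq:F} and, for each fixed $u$, inequality \eqref{eq:burkholder} with $\cG_i=\cF_{u+i\eps}$:
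\[
\Big\|\int_s^{t-\eps}F_r\,dr\Big\|_{L_q}
\le\int_s^{s+\eps}\Big\|\sum_{i=0}^{n-2}F_{u+i\eps}\Big\|_{L_q}du
\lesssim\eps\big(n^{1/2}\mu+n\mu^{-k}\big)=h\big(\mu n^{-1/2}+\mu^{-k}\big).
\]
This proves \eqref{eq:target}, and hence \eqref{eq:oneblock}.

\emph{Step 3: summation over frequencies.} Whenever $\|g\|_\infty\le1$ we have $|A(g)|\le mh$, and therefore also $\|A(g)\|_{L_p}\le(mh)^{1-\kappa}\|A(g)\|_{L_q}^\kappa$. Let $N_j=2^jh^H$. For the blocks $f_j$ with $N_j\le1$, which include $f_0$, we use the first of these bounds. For the others we use the second together with \eqref{eq:oneblock}. Since $\|\Lambda\|_{L_q}^\kappa=\|\Lambda^\kappa\|_{L_p}$ and $2^{j|\gamma|}=h^{\gamma H}N_j^{|\gamma|}$, estimate \eqref{eq:blocks} yields
\[
\|A(f)\|_{L_p}\le\sum_{j\ge0}\|A(f_j)\|_{L_p}
\lesssim\|\Lambda^\kappa\|_{L_p}\|f\|_{\cC^\gamma}\,h^{1+\gamma H}\sum_{j\ge0}N_j^{|\gamma|}\min\big(1,N_j^{-\kappa\vartheta}\big).
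\]
As $0<|\gamma|<\kappa\vartheta$, the last sum is bounded uniformly in $h$.
\end{proof}

\section{A priori estimates}
We treat solutions and their approximations together. Call an adapted process $X$ \emph{admissible} if $X_0=0$, the pair $(X,\sigma(X))$ is almost surely controlled, and
\[
D^X:=X-\int_0^\cdot\sigma(X_r)\,dB_r
\]
satisfies $\vn{D^X}_p<\infty$ for all $p<\infty$. Every solution is admissible. The Gubinelli derivative of $\sigma(X)$ is $\sigma_2(X)$, where $\sigma_2=\nabla\sigma\,\sigma$, and we put
\[
X^\natural_{s,t}=X_{s,t}-D^X_{s,t}-\sigma(X_s)B_{s,t}-\sigma_2(X_s)\BB_{s,t}.
\]
The next lemma is the usual pathwise bound for rough equations, compare \cite[Chapter~8]{FH} and \cite{DG}. We include the proof because we need the bound to be linear in the drift.

\begin{lemma}\label{lem:path}
If $X$ is admissible, then almost surely, for all $T\in[0,1]$,
\[
\|(X,\sigma(X))\|_{\cD_T}+[X^\natural]_{3\eta,T}\lesssim M_T^{16}\big(1+[D^X]_{\nu,T}\big).
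\]
\end{lemma}

\begin{proof}
Write $M=M_T$. For $h\in(0,1]$, let $r_h<\infty$ be the supremum of $|R^X_{s,t}|/|t-s|^{2\eta}$ over $0\le s<t\le T$ with $t-s\le h$. For such $s,t$ we have
\begin{equation}\label{eq:path1}
|X_{s,t}|\lesssim(M+r_h)|t-s|^\eta.
\end{equation}
Comparing $\sigma(X_t)$ with $\sigma(X_s+\sigma(X_s)B_{s,t})$ and expanding the latter, we also get
\[
|R^{\sigma(X)}_{s,t}|\lesssim|R^X_{s,t}|+|B_{s,t}|^2\le(r_h+M^2)|t-s|^{2\eta}.
\]
Since $\sigma_2$ is Lipschitz, (R1) gives, for the same $s,t$,
\begin{equation}\label{eq:path2}
|X^\natural_{s,t}|\lesssim M^2(M+r_h)|t-s|^{3\eta}.
\end{equation}
From $R^X_{s,t}=D^X_{s,t}+\sigma_2(X_s)\BB_{s,t}+X^\natural_{s,t}$ we obtain, with some constant $C_0\ge1$,
\[
r_h\le[D^X]_{\nu,T}+C_0M^2+C_0M^2h^\eta(M+r_h).
\]
Choose $h=(2C_0M^2)^{-1/\eta}$. Then $r_h\lesssim M^2+[D^X]_{\nu,T}$ and $h^{-1}\lesssim M^6$. If $t-s>h$, we cut $[s,t]$ into at most $2/h$ pieces of length at most $h$ and apply \eqref{eq:path1} to each, which gives
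\[
|R^X_{s,t}|\lesssim|X_{s,t}|+M\lesssim h^{-1}(M+r_h)\le h^{-2}(M+r_h)|t-s|^{2\eta}.
\]
Hence $r_1\lesssim M^{14}(1+[D^X]_{\nu,T})$. The lemma now follows from \eqref{eq:path1} and \eqref{eq:path2} with $h=1$.
\end{proof}

\begin{corollary}\label{cor:drift}
If $X$ is admissible, $p\in[p_0,\infty)$, and $f\in\cC^\infty$, then
\[
\vn{I^Xf}_p\le C_p\|f\|_{\cC^\alpha}\big(1+\vn{D^X}_p\big)^{1/2}.
\]
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:avg} with $\tau=1$, $(w,w')=(1,0)$, and $(U,U',U'')=(X,\sigma(X),\sigma_2(X))$. We may take $\gamma=\alpha$ and $\kappa=1/2$, because $2H|\alpha|<1-2H<1/2$. By Lemma~\ref{lem:path}, condition \eqref{eq:hyp2} holds with $\Lambda=CM_1^{16}(1+[D^X]_\nu)$. By the Cauchy--Schwarz inequality and \eqref{eq:kolmogorov},
\[
\|\Lambda^{1/2}\|_{L_p}^2\lesssim\|M_1^{16}\|_{L_p}\big\|1+[D^X]_\nu\big\|_{L_p}\le C_p\big(1+\vn{D^X}_p\big).\qedhere
\]
\end{proof}

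\section{Closing the equation}
We now show that two processes which almost solve the equation with the same smooth drift are close. The drift enters only through its $\cC^\alpha$ norm.

\begin{proposition}\label{prop:stab}
For all $C_*,\eps>0$ there is $\delta>0$ with the following property. If $X,Y$ are admissible, $f\in\cC^\infty(\R^d;\R^d)$, and
\[
\|f\|_{\cC^\alpha}+\vn{D^X}_{p_0}+\vn{D^Y}_{p_0}\le C_*,\qquad
\vn{D^X-I^Xf}_{p_0}+\vn{D^Y-I^Yf}_{p_0}\le\delta,
\]
then $\P(\|X-Y\|_\infty>\eps)\le\eps$.
\end{proposition}

\begin{proof}
\emph{Step 1: variation of constants.} Let $\sigma^k$ be the $k$-th column of $\sigma$, and set
\[
Z=X-Y,\qquad U^\theta=\theta X+(1-\theta)Y,\qquad\Sigma^k=\int_0^1\nabla\sigma^k(U^\theta)\,d\theta.
\]
The matrix $\Sigma^k$ is a $\cC^2$ function of $(X,Y)$, so it is controlled. The paths $\sigma^k(X)-\sigma^k(Y)$ and $\Sigma^kZ$ are the same function of $(X,Y)$, so their Gubinelli derivatives agree too. Therefore
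\[
Z=D^X-D^Y+\sum_k\int_0^\cdot\Sigma^kZ\,dB^k.
\]
Lemma~\ref{lem:linear} provides adapted solutions of
\begin{equation}\label{eq:J}
dJ=\sum_k\Sigma^kJ\,dB^k,\qquad d\bar J=-\sum_k\bar J\Sigma^k\,dB^k,\qquad J_0=\bar J_0=\Id.
\end{equation}
When (R3) is applied to $\bar JJ$ or to $V:=\bar JZ$, the rough integrands cancel, together with their Gubinelli derivatives. Thus $\bar J=J^{-1}$, $Z=JV$, and
\[
V=\int_0^\cdot\bar J\,d(D^X-D^Y).
\]
This is a Young integral, so $V$ is $\nu$-H\"older. Let $\cE=(D^X-I^Xf)-(D^Y-I^Yf)$. Since $f(X)-f(Y)=\int_0^1\nabla f(U^\theta)\,d\theta\,JV$, we arrive at
\begin{equation}\label{eq:V}
V_t=\int_0^tdL_r\,V_r+\int_0^t\bar J_r\,d\cE_r,\qquad
L_t:=\int_0^1\!\int_0^t\bar J_r\nabla f(U^\theta_r)J_r\,dr\,d\theta.
\end{equation}

\emph{Step 2: localisation.} Choose $\rho>0$ such that $|\sigma(x)-\sigma(y)|\le\sqrt\lambda/2$ whenever $|x-y|\le\rho$. For such $x,y$ and $\theta\in[0,1]$, the matrix $a=\theta\sigma(x)+(1-\theta)\sigma(y)$ satisfies $|a^*z|\ge\sqrt\lambda|z|/2$ for all $z$, that is, $aa^*\succeq(\lambda/4)\Id$. For $m\ge1$ define
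\[
\Theta_t=M_t+[D^X]_{\nu,t}+[D^Y]_{\nu,t},\qquad
\tau=\sup\{t\in[0,1]:\Theta_t\le m,\ \|Z\|_{\infty,t}\le\rho\}.
\]
The set on the right contains $0$. Both $\Theta_t$ and $\|Z\|_{\infty,t}$ are adapted, nondecreasing and left-continuous in $t$. Hence
\[
\{\tau\ge t\}=\{\Theta_t\le m,\ \|Z\|_{\infty,t}\le\rho\}\in\cF_t,
\]
and both inequalities still hold at $t=\tau$. Below, $C_m$ denotes deterministic constants that may depend on $m$ but not on $X,Y,f$. By Lemma~\ref{lem:path}, (R2), and Lemma~\ref{lem:linear}, the $\cD_\tau$ norms of $X,Y,\Sigma^k,J,\bar J$ are at most $C_m$, and so are $[X^\natural]_{3\eta,\tau}$ and $[Y^\natural]_{3\eta,\tau}$.

\emph{Step 3: the bound on $L$.} Each entry of $\bar J\nabla f(U^\theta)J$ is a sum of terms $w\,\partial_kf^j(U^\theta)$ with $w=\bar J^{ij}J^{kl}$. Let $w'$ be the Gubinelli derivative of $w$, and let
\[
U=U^\theta,\qquad U'=\theta\sigma(X)+(1-\theta)\sigma(Y),\qquad U''=\theta\sigma_2(X)+(1-\theta)\sigma_2(Y).
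\]
The two remainders in \eqref{eq:hyp2} are then $\theta(D^X+X^\natural)_{s,t}+(1-\theta)(D^Y+Y^\natural)_{s,t}$ and $R^w_{s,t}$. By Step~2 and (R2), conditions \eqref{eq:hyp1} and \eqref{eq:hyp2} hold with $C_m$ in place of both $m$ and $\Lambda$. We apply Theorem~\ref{thm:avg} with $\gamma=\alpha-1>-1/(2H)$ and $\kappa=1$, and integrate in $\theta$:
\[
\|L_{t\wedge\tau}-L_{s\wedge\tau}\|_{L_{p_0}}\le C_m\|f\|_{\cC^\alpha}|t-s|^{1+(\alpha-1)H}.
\]
By \eqref{eq:beta} and Kolmogorov's criterion,
\begin{equation}\label{eq:L}
\big\|[L]_{\beta,\tau}\big\|_{L_{p_0}}\le C_mC_*.
\end{equation}

\emph{Step 4: conclusion.} Since $\eta+\nu>1$ and $\beta<\nu$, (R1) gives $[\int_0^\cdot\bar J\,d\cE]_{\beta,\tau}\le C_m[\cE]_\nu$. Lemma~\ref{lem:young}, applied to \eqref{eq:V}, and the identity $Z=JV$ yield
\begin{equation}\label{eq:Z}
\|Z\|_{\infty,\tau}\le C_m\exp\big(C[L]_{\beta,\tau}^{1/\beta}\big)[\cE]_\nu.
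\end{equation}
We may assume $\eps<\rho$. By \eqref{eq:kolmogorov}, $\E\Theta_1\lesssim1+C_*$ and $\E[\cE]_\nu\lesssim\delta$. First choose $m$ so that $\P(\Theta_1>m)\le\eps/2$. Then use \eqref{eq:L} to choose $\delta$ so that the right-hand side of \eqref{eq:Z} exceeds $\eps$ with probability at most $\eps/2$. By Markov's inequality, both choices can be made in terms of $C_*$ and $\eps$ alone. With probability at least $1-\eps$ we now have $\Theta_1\le m$ and $\|Z\|_{\infty,\tau}\le\eps<\rho$. On this event the continuity of $Z$ forces $\tau=1$, and so $\|Z\|_\infty\le\eps$.
\end{proof}

\section{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b^n\in\cC^\infty$ with $b^n\to b$ in $\cC^\alpha$, and let $X^n$ be the solution with drift $b^n$ given by (R4). It is adapted to the completed filtration of $B$. It is admissible, with $D^n:=D^{X^n}=I^{X^n}b^n$, because $b^n$ is bounded. For $p\ge p_0$, Corollary~\ref{cor:drift} gives $\vn{D^n}_p\le C_p(1+\vn{D^n}_p)^{1/2}$, where constants may now depend on $\sup_n\|b^n\|_{\cC^\alpha}$. Solving this inequality and using the corollary again, we get
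\begin{equation}\label{eq:uniform}
\sup_n\vn{D^n}_p<\infty,\qquad\sup_n\vn{I^{X^n}f}_p\le C_p\|f\|_{\cC^\alpha}\quad\text{for all }f\in\cC^\infty.
\end{equation}

\emph{Convergence.} By \eqref{eq:uniform}, $\vn{D^k-I^{X^k}b^n}_{p_0}\lesssim\|b^k-b^n\|_{\cC^\alpha}$. Proposition~\ref{prop:stab}, applied to $X^n$, $X^k$ and $f=b^n$, shows that $(X^n)$ is Cauchy for uniform convergence in probability. Its limit $X$ is continuous and adapted to the completed filtration of $B$.

For every $f\in\cC^\infty$, we have $\E\|D^n-I^{X^n}f\|_\infty\lesssim\|b^n-f\|_{\cC^\alpha}$ by \eqref{eq:uniform} and \eqref{eq:kolmogorov}, and $\E\|I^{X^n}f-I^Xf\|_\infty\to0$ by bounded convergence. Hence
\[
\limsup_{n,k\to\infty}\E\|D^n-D^k\|_\infty\lesssim\|b-f\|_{\cC^\alpha}.
\]
The right-hand side can be made arbitrarily small. So $D^n$ converges, uniformly in probability, to a continuous adapted process $D$.

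\emph{Existence.} We check Definition~\ref{def:sol} with $D^X=D$. Fatou's lemma and \eqref{eq:uniform} give
\[
\vn{D-I^Xf}_p\le\liminf_n\vn{I^{X^n}(b^n-f)}_p\le C_p\|b-f\|_{\cC^\alpha},\qquad f\in\cC^\infty,\ p\ge p_0.
\]
Together with \eqref{eq:kolmogorov} this proves (i), and the case $f=0$ proves (iii). Now pass to a subsequence along which $(X^n,D^n)\to(X,D)$ uniformly, almost surely. By Fatou's lemma, \eqref{eq:kolmogorov} and \eqref{eq:uniform}, the variable $\Lambda=M_1^{16}(1+\liminf_n[D^n]_\nu)$ has moments of all orders. Letting $n\to\infty$ in Lemma~\ref{lem:path}, we obtain $\|(X,\sigma(X))\|_{\cD_1}\lesssim\Lambda$, which is (ii), and
\[
|X_{s,t}-D_{s,t}-\sigma(X_s)B_{s,t}-\sigma_2(X_s)\BB_{s,t}|\lesssim\Lambda|t-s|^{3\eta},\qquad0\le s\le t\le1.
\]
Since $3\eta>1$, summing over partitions with vanishing mesh gives (iv). Thus $X$ is a strong solution.

\emph{Uniqueness.} Let $Y$ be any solution. Corollary~\ref{cor:drift} gives $\vn{I^Y(b^k-b^n)}_{p_0}\le C_Y\|b^k-b^n\|_{\cC^\alpha}$, with $C_Y$ independent of $k$ and $n$. Letting $k\to\infty$, and using (i) and Fatou's lemma, we get
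\[
\vn{D^Y-I^Yb^n}_{p_0}\le C_Y\|b-b^n\|_{\cC^\alpha}\to0.
\]
Proposition~\ref{prop:stab}, applied to $X^n$, $Y$ and $f=b^n$, shows that $\|X^n-Y\|_\infty\to0$ in probability. Hence $\P(X=Y)=1$.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{sec:app}

\begin{lemma}\label{lem:linear}
Let $\Sigma^1,\dots,\Sigma^{d_0}$ be $\R^{d\times d}$-valued controlled paths. Then the equations \eqref{eq:J} have unique controlled solutions with $J'=(\Sigma^kJ)_k$ and $\bar J'=(-\bar J\Sigma^k)_k$. For $T\le1$, their $\cD_T$ norms are bounded in terms of upper bounds for $M_T$ and $\|(\Sigma,\Sigma')\|_{\cD_T}$. They are adapted if $(\Sigma,\Sigma')$ is.
\end{lemma}

\begin{proof}
By transposition it suffices to consider $J$. Let constants depend on the two upper bounds, and let $\|\cdot\|$ be the controlled norm on an interval $[u,u+h]\subset[0,T]$. If $y_u=0$ and $y'_u=0$, then $\sup|y'|+[y]_\eta\lesssim h^\eta\|(y,y')\|$ on this interval. By (R1) it follows that $\|(\int_u^\cdot y\,dB,y)\|\lesssim h^\eta\|(y,y')\|$. Multiplication by $\Sigma$ is a bounded linear map by (R2). So for small $h$, not depending on $u$ or $J_u$, the affine map
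\[
(y,y')\mapsto\Big(J_u+\int_u^\cdot\Sigma y\,dB,\ \Sigma y\Big)
\]
is a $\frac12$-contraction on the controlled paths starting from $(J_u,\Sigma_uJ_u)$. Its fixed point has norm $\lesssim|J_u|$. Concatenating at most $1+1/h$ such pieces gives existence, uniqueness, and the bound. Adaptedness is inherited from the Picard iterates.
\end{proof}

\begin{lemma}\label{lem:young}
Let $T\le1$, and let $L,V,S$ be $\beta$-H\"older paths on $[0,T]$ with $S_0=0$ and $V=\int_0^\cdot dL\,V+S$. Then
\[
\|V\|_{\infty,T}\le C\exp\big(C[L]_{\beta,T}^{1/\beta}\big)[S]_{\beta,T}.
\]
\end{lemma}

\begin{proof}
Let $v$ be the $\beta$-H\"older seminorm of $V$ on $[u,u+h]\cap[0,T]$. Since $2\beta>1$, (R1) gives, for some constant $C_1\ge1$,
\[
v\le[L]_{\beta,T}\big(|V_u|+C_1h^\beta v\big)+[S]_{\beta,T}.
\]
Take $h=(1+2C_1[L]_{\beta,T})^{-1/\beta}$. Then $v\le2[L]_{\beta,T}|V_u|+2[S]_{\beta,T}$, and so $|V|\le2|V_u|+2[S]_{\beta,T}$ on this interval. Starting from $V_0=0$, iterate this bound at most $1+1/h$ times.
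\end{proof}

\end{document}
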